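# Spherical objects and transitivity for punctured surfaces via skew-gentle orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the spherical objects in the 3-Calabi–Yau category of a marked surface with non-empty boundary, of any genus and with any number of punctures. Each of them is obtained from a simple module over the Ginzburg algebra by a shift and by spherical twists along simple modules. In particular, the auto-equivalence group acts transitively on spherical objects. The proof restricts a spherical object to a skew-gentle order, where it becomes a collection of curves with heights on an orbifold. The object is then simplified by twisting along a level curve adapted to these heights.

## Introduction

The aim of this paper is to determine all spherical objects in the 3-Calabi–Yau category $\mathcal D(\mathbf S)$ of a marked surface $\mathbf S$ with non-empty boundary and arbitrarily many punctures. A triangulation of $\mathbf S$ defines a quiver with a non-degenerate potential [LF], and $\mathcal D(\mathbf S)$ is the finite-dimensional derived category of its complete Ginzburg algebra. The simple modules $S_i$ are spherical, and their twists [ST] generate the *spherical twist group* $\operatorname{ST}(\mathbf S)$. An object is *reachable* if it is a shift of $\beta(S_i)$ for some $i$ and some $\beta\in\operatorname{ST}(\mathbf S)$. By [KY], none of this depends on the triangulation.

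Bridgeland and Smith [BS] described the principal component of the stability space of $\mathcal D(\mathbf S)$ by quadratic differentials. For surfaces without punctures, Qiu [Q] identified the reachable spherical objects with arcs on a decorated surface. Qiu and Zhou [QZ2] studied the corresponding braid groups in the presence of punctures. This leaves the question whether there are spherical objects which are not reachable.

For discs with at most one puncture, the category is of Dynkin type. There one can use silting-discreteness [AMY] and the method of Hara and Wemyss [HW]. For unpunctured surfaces, Keating, Smith and Wemyss [KSW, §4] use a classification of Lagrangian spheres in the associated threefolds. We know of no published answer for punctured surfaces outside Dynkin type.

**Theorem A** (Theorem 5.1). *Let $\mathbf S$ be a marked surface with non-empty boundary and any number of punctures. Then every spherical object of $\mathcal D(\mathbf S)$ is reachable.*

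Since $\operatorname{ST}(\mathbf S)$ preserves the principal component, every spherical object is therefore stable for some stability condition in that component. Theorem A also determines the orbits.

**Theorem B** (Theorem 5.2). *The auto-equivalence group of $\mathcal D(\mathbf S)$ acts transitively on isomorphism classes of spherical objects. Spherical twists and shifts suffice, unless $\mathbf S$ is the once-punctured digon or the unpunctured annulus with two marked points.*

We write $\mathcal D(\mathbf S)$ as the perfect category of an algebra $B=A/(w)$, where $A$ is a skew-gentle order and $w$ is a normal element. Perfect $A$-modules are curves on an orbifold, so one would like to lift a spherical object $E$ to $A$. The obstruction lies in a negative extension group between $E$ and its image under a change of tags at the punctures. Sphericality does not control this group, and $E$ need not lift. We therefore attach to $E$ a *width* and show that it can be lowered by spherical twists until $E$ lifts.

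Lifting complexes to orders is a technique of Eisele [Ei] and Gnedin [Gn]. The idea of lowering a cohomological width is used in [BB, BDL, HW]. Our width differs from theirs in comparing only branches of curves which meet. The last step reads off simplicity of a curve from its endomorphisms and then moves the curve by twists, as in [Op] and [Q]. Closed surfaces are not covered, since our heights come from a grading which requires a boundary.

### Organization of the paper

Section 1 introduces $A$ and $B$. Section 2 recalls the surface model of $A$ and compares spherical twists with half twists. Section 3 defines the width and treats objects of width at most one. Section 4 reduces the width, and Section 5 proves the theorems. A standard grading argument is given in the Appendix.

## Conventions and general notation

The field $\Bbbk$ is algebraically closed of characteristic zero. Surfaces are connected and oriented. As usual, we exclude the once-punctured monogon and unpunctured discs with at most three marked points.

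The symbol $\operatorname{Hom}$ always denotes the sum over all cohomological degrees, and cohomological shifts are omitted from isomorphisms and triangles. Superscripts on $\operatorname{Hom}$ refer to a second grading, the *weight*. An object $S$ is spherical if its graded endomorphism space is $H^*(S^3,\Bbbk)$. Its twist $T_SE$ is the cone of $\operatorname{Hom}(S,E)\otimes S\to E$. The *span* of a finite set of integers is its maximum minus its minimum, and is $0$ for the empty set.

## 1. The category of a surface and its skew-gentle order

### 1.1. The algebras $A$ and $B$

Let $O$ be the set of punctures. Choose a triangulation in which every puncture lies inside a self-folded triangle. Place a point, called a *zero*, in each of the other triangles, and let $Z\neq\emptyset$ be the set of zeros.

The dual ribbon graph $\mathbb G$ has *edges*, each joining two distinct zeros, and one *leg* joining each puncture to a zero. Let $A$ be the graded algebra given by the following quiver with relations.

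- The vertices are the edges and legs of $\mathbb G$.
- Each counter-clockwise angle between consecutive half-edges at a zero is an arrow. Its degree is the number of corners of the triangle which it contains.
- The leg at $p\in O$ carries a loop $x_p$ of degree $0$, whose square is the idempotent of the leg.
- Two angles compose to zero if they meet an edge at opposite ends, or if they follow each other directly at a leg.

Thus a non-zero path around a zero contains $x_p$ whenever it passes the leg at $p$. At each edge there are two full cycles, one around each end. At a leg there are also two, namely $cx_p$ and $x_pc$, where $c$ runs once around the adjacent zero.

Let $w$ be the sum, over all edges and legs, of the difference of the two full cycles. On the basis of paths one sees that $w$ is a non-zero-divisor of degree $3$ and that
$$wa=(-1)^{|a|}\sigma(a)w .$$
Here $\sigma$ is an involution of $A$ which negates every $x_p$ and multiplies angles by signs. Put $B=A/(w)$.

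For $p\in O$, let $\sigma_p$ negate $x_p$ and the angle leaving the leg at $p$. This fixes all full cycles. Let $\mathcal X$ be the abelian group generated by $\sigma$ and the $\sigma_p$; it acts on $A$ and on $B$. For $I\subseteq O$ put $\sigma_I=\prod_{p\in I}\sigma_p$.

**Proposition 1.1.** *There is an equivalence $\mathcal D(\mathbf S)\simeq\operatorname{per}B$ which takes the $S_i$ to the indecomposable summands of $B$.*

*Proof.* The quiver of the triangulation has one vertex for each edge and two for each leg. After rescaling arrows, its potential is the sum of the oriented 3-cycles inscribed in the triangles which are not self-folded [GLS, QZ1].

The category $\mathcal D(\mathbf S)$ is the perfect category of the Ext-algebra of the simples, whose $A_\infty$-structure is given by the potential [KS, §8], [Ke, Appendix]. As the potential is cubic, there are no higher products. The Ext-algebra is thus the symmetric algebra in degrees $0,\dots,3$ determined by the arrows and this cubic form.

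The algebra $B$ is symmetric, with trace $1$ on full cycles and $0$ on the paths $c$. Split each leg by the idempotents $(1\pm x_p)/2$. Then the degree one part of $B$ is spanned by the arrows of the quiver. The trace of an inscribed 3-cycle is a product of factors $\pm\frac12$, one for each leg on it, and these factors can be absorbed into the arrows. ∎

### 1.2. Weights

At each zero, give one angle weight $1$. Give all other arrows weight $0$. Then $w$ has weight $1$. Let $\mathcal A$ and $\mathcal B$ be the perfect categories of weight-graded dg modules over $A$ and $B$. The weight shift is normalised by
$$\operatorname{Hom}^j(X\langle1\rangle,Y)=\operatorname{Hom}^{j+1}(X,Y).$$
The trace gives a Serre duality
$$\operatorname{Hom}_B^j(E,F)\cong\operatorname{Hom}_B^{1-j}(F,E)^*.$$

Every spherical object lifts to $\mathcal B$ (Lemma A.1), and we work in $\mathcal B$ from now on. The endomorphisms of a spherical object $E$ are spanned by the identity and by its Serre dual $\omega$, which has weight $1$. In particular $T_EE\cong E\langle1\rangle$.

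Let $L=-\otimes^{\mathbb L}_AB\colon\mathcal A\to\mathcal B$, and let $R$ be its right adjoint, restriction of scalars. Since $B$ is the cone of multiplication by $w$, there are triangles
$$\sigma X\langle1\rangle\xrightarrow{\,w\,}X\to RLX,\qquad \sigma E\langle1\rangle\to LRE\to E. \tag{1.1}$$
The second gives a long exact sequence
$$\operatorname{Hom}_B^{j+1}(\sigma E,F)\to\operatorname{Hom}_B^{j}(E,F)\xrightarrow{R}\operatorname{Hom}_A^{j}(RE,RF)\xrightarrow{\partial}\operatorname{Hom}_B^{j+1}(\sigma E,F). \tag{1.2}$$

## 2. The surface model of the order

### 2.1. Curves, tags and heights

Give the surface a hyperbolic metric with geodesic boundary, with cusps at $Z$, and with cone angle $\pi$ at $O$. An *arc* is a geodesic with ends in $Z\cup O$ and no puncture in its interior. A *closed curve* is a primitive closed geodesic avoiding $O$.

We also represent arcs by homotopic paths. An embedded path with distinct endpoints always represents an arc. An embedded loop does so unless it bounds a disc whose interior contains no zero and at most one puncture.

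The directions at a puncture form a circle $\mathbb R/\pi\mathbb Z$. A *tag* of an end at a puncture is a lift of its direction to $\mathbb R/2\pi\mathbb Z$; tags move continuously under homotopies. The *corner* from a tag $\theta$ to a tag $\theta'$ is *positive* if $\theta'-\theta\in(0,\pi)$ modulo $2\pi$. A *tagged arc* is an arc with one tag at each of its ends in $O$. Two ends of geodesics at a puncture are *parallel* if they have the same direction. A *crossing* is a transverse intersection outside $Z\cup O$.

Join the boundary to each zero by a *cut* which avoids $\mathbb G$ and arrives in the angle of weight $1$. Orient the cuts towards the zeros. A *height function* $h$ on a curve is an integer-valued function which is constant between cuts and increases by one when a cut is crossed from left to right.

**Proposition 2.1.**

1. *Every indecomposable object of $\mathcal A$ is given by a geodesic with a height function, and is of one of three kinds:*
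   - *a tagged arc with an end in $Z$;*
   - *an arc with both ends in $O$, with an indecomposable finite-dimensional representation of the infinite dihedral group;*
   - *a closed curve with an indecomposable local system.*

   *The cohomology is finite-dimensional exactly for the last two kinds. The summands of $A$ are the edges and tagged legs of $\mathbb G$. The shift $\langle1\rangle$ lowers heights by one. The group $\mathcal X$ preserves geodesics and heights; $\sigma_p$ changes the tags at $p$, and $\sigma$ changes all tags.*

2. *For indecomposables $X,Y$, the space $\operatorname{Hom}_A(X,Y)$ is the direct sum of the following contributions.*
   - *(a) Each crossing contributes a non-zero space of weight $h(X)-h(Y)$.*
   - *(b) Each pair of non-parallel ends at a puncture contributes one dimension, of weight $h(X)-h(Y)$, for each positive corner from a tag of $X$ to a tag of $Y$.*
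   - *(c) Each non-zero counter-clockwise angle from $X$ to $Y$ at a zero contributes one dimension. Full turns are allowed, and each raises the weight by one. Between simple arcs with disjoint interiors, angles compose by concatenation, or to zero if they cannot be concatenated.*
   - *(d) If $X$ and $Y$ lie on the same geodesic, the total Ext-space of the two representations contributes in weight $h(X)-h(Y)$. For arcs with an end in $Z$, this is $\Bbbk$ if all tags agree and $0$ otherwise.*

3. *For distinct simple tagged arcs with disjoint interiors, the cone of an angle or of a positive corner is obtained by smoothing across it. The same holds for simultaneous smoothings at different ends.*

This is the known model for graded skew-gentle algebras. The algebra $A$ is Morita equivalent to the skew group algebra of the gentle order of a double cover branched at $O$. Passing to weighted modules unwinds all full cycles, so any finite set of objects lives over a finite-dimensional graded skew-gentle algebra. Part (1) is the classification in [QZZ]; see also [Am, AP]. Parts (2) and (3) are the invariants of the corresponding statements for gentle algebras [HKK, OPS]. The rule deciding which crossings at branch points are invariant, namely (b), is found in [QZZ, CK].

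We spell out the second kind of object. Its tags at an end are the eigenvalues of the corresponding reflection, counted with multiplicity. The four one-dimensional representations are the four tagged arcs. Every other indecomposable has both tags at each end.

The representations form mutually orthogonal tubes. Two tubes have rank two, and we call their objects *special*. The simple objects of such a tube are tagged arcs $S$ and $\sigma S$. All other tubes, including those on closed curves, have rank one.

We also need an upper bound for representatives which are not geodesic.

**Lemma 2.2.** *Represent two tagged arcs without common endpoints in $Z$ by paths in general position. If $\operatorname{Hom}^j_A$ between them is non-zero, then the paths have a crossing or a positive corner of weight $j$.*

*Proof.* In the orbifold universal cover, extend the lifts of the arcs to lines by reflecting at cone points. Each contribution in Proposition 2.1(2) belongs to a pair of such lines, and the difference of heights is constant on the pair.

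In case (a) the lines are linked and share no cone point, so they cross. In case (b), orient the lines by the tags. Their algebraic intersection number is $+1$, so either the corner is positive or they cross elsewhere. In case (d), if the lines do not cross, they bound a bigon between consecutive cone points. The tags agree at both ends or at neither, so one of the two corners is positive. ∎

### 2.2. Spherical twists and half twists

Call a tagged arc *good* if it is simple and has distinct endpoints. For a good arc $\lambda$, write $T_\lambda=T_{L\lambda}$. Let $\tau_\lambda$ be the half twist which slides an end along $\lambda$ by smoothing across the counter-clockwise sector from $\lambda$ to that end.

**Lemma 2.3.** *Let $\lambda$ be a good arc.*

1. *$L\lambda$ is spherical. If $\lambda$ ends at $p\in O$, then $\operatorname{Hom}_B(L\lambda,L\sigma_p\lambda)=0$.*
2. *Let $\alpha$ be a simple tagged arc on another geodesic, with interior disjoint from $\lambda$. Suppose that all corners from $\lambda$ to $\alpha$ are positive and that $\tau_\lambda\alpha$ represents an arc. Then $T_\lambda L\alpha\cong L(\tau_\lambda\alpha)$. Heights and tags are unchanged away from $\lambda$, and the corner from each new end to $\lambda$ is positive.*

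*The mirror image of (2) holds for $T_\lambda^{-1}$.*

*Proof.* By (1.1), $\operatorname{Hom}_B(L\lambda,LY)$ is computed by the cone of
$$w\colon\operatorname{Hom}_A(\lambda,\sigma Y)\to\operatorname{Hom}_A(\lambda,Y).$$
For weight reasons, $w$ acts on $\lambda$ as a combination of the full turns at its ends in $Z$. No coefficient vanishes, because $\operatorname{End}_B(L\lambda)$ is finite-dimensional. So $w$ adds a full turn to each angle, up to a non-zero scalar. Now (1) follows from Proposition 2.1(2).

In (2), no corner from $\lambda$ to $\sigma\alpha$ is positive. Hence $\operatorname{Hom}_B(L\lambda,L\alpha)$ has one basis element for each end of $\alpha$ at an endpoint of $\lambda$. It is the image under $L$ of the smallest angle, or of the corner. Apply Proposition 2.1(3). ∎

The next proof uses the splitting of arcs from [Q].

**Proposition 2.4.** *If $\alpha$ is good, then $L\alpha$ is reachable. In particular $T_\alpha\in\operatorname{ST}(\mathbf S)$.*

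*Proof.* Delete the inner arcs of the self-folded triangles. The remaining arcs of the triangulation cut the surface into pieces, each containing one point of $Z\cup O$. We use induction on the number of intersections of $\alpha$ with these arcs.

Suppose that $\alpha$ enters a piece whose point $y$ is not an endpoint of $\alpha$. Join $y$ to $\alpha$ within this piece and split $\alpha$ there. This gives good arcs $\alpha_1,\alpha_2$ with fewer intersections, which bound an empty triangle with $\alpha$. Number them so that the triangle lies counter-clockwise from $\alpha_1$ at $y$. If $y\in O$, choose tags making this corner positive. Then $L\alpha\cong T_{\alpha_1}L\alpha_2$, which is reachable by induction.

Otherwise $\alpha$ stays in the two pieces containing its endpoints. If one edge or leg joins them, then $\alpha$ is that edge or leg. Three edges are impossible, since the surface has boundary.

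If two edges $e,f$ join them, then $\alpha$ lies in an annulus with two zeros. The braid group of this annulus acts transitively on simple arcs between the zeros. It is generated by $H=\langle\tau_e,\tau_f\rangle$ and a rotation exchanging $e$ and $f$ [KP]. So $\alpha\in H\{e,f\}$. For $g\in H$ we have $g\tau_e^{\pm1}(f)=\tau_{ge}^{\pm1}(gf)$, and symmetrically in $e$ and $f$. The claim follows from Lemma 2.3 by induction on word length. ∎

## 3. The width of a spherical object

Let $E\in\mathcal B$ be spherical and put $C=RE$. No summand of $C$ has an end in $Z$.

**Definition 3.1.** The *width* $d=d(E)$ is the largest $j$ such that $\operatorname{Hom}^j_A(C,\chi C)\ne0$ for some $\chi\in\mathcal X$.

Descending induction on $j$ in (1.2) gives, for all $\chi\in\mathcal X$,
$$\operatorname{Hom}_B^{j}(E,\chi E)=0\ \text{ for } j>d,\qquad \operatorname{Hom}_B^d(E,\chi E)\cong\operatorname{Hom}_A^d(C,\chi C). \tag{3.1}$$

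### 3.1. Objects of small width

**Proposition 3.2.** *If $d(E)\le1$, then $E\cong L\alpha$ for a good arc $\alpha$.*

*Proof.* By (3.1) and Serre duality, $\operatorname{Hom}_B(E,\sigma^iE)$ has no negative weights for any $i$.

Represent $E$ by a twisted complex. Lift it to a projective $A$-module with an operator $\delta$ of degree $1$ and weight $0$. If $\delta^2\equiv0$ modulo $w^n$, then $\delta^2$ modulo $w^{n+1}$ defines a class in $\operatorname{Hom}_B^{-n}(E,\sigma^nE)=0$. So $\delta$ can be corrected by a multiple of $w^n$ to make $\delta^2\equiv0$ modulo $w^{n+1}$. For weight reasons, $\delta^2=0$ after finitely many steps.

The entries of weight zero are unchanged, and the other entries are triangular with respect to the weights of the generators. We have therefore found a twisted complex $X\in\mathcal A$ with $LX\cong E$. It is indecomposable, since $L$ kills no non-zero object.

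For $Y\in\{X,\sigma X\}$ there is an exact sequence
$$\operatorname{Hom}_A^{j-1}(X,\sigma Y)\to\operatorname{Hom}_A^j(X,Y)\to\operatorname{Hom}_B^j(LX,LY).$$
Looking at the lowest weight shows that neither space $\operatorname{Hom}_A(X,Y)$ has negative weights. It follows that $\operatorname{Hom}_A^0(X,X)=\Bbbk$. By Proposition 2.1(2d), $X$ is a tagged arc.

A self-crossing of $X$ contributes endomorphisms of weights $m$ and $-m$. Then $m=0$, which is impossible. If both ends lie at one puncture, they contribute a weight $m$ for $Y=X$ and the weight $-m$ for $Y=\sigma X$, which is impossible for the same reason.

If both ends lie at one zero, then $\sigma X\cong X$ and $\operatorname{Hom}_A^j(X,X)$ has dimension $4$ for large $j$. The cokernel of $w$ then has dimension at least $4$, whereas $\dim\operatorname{End}_B(E)=2$. So $X$ is good. ∎

### 3.2. Extremal intersections

**Lemma 3.3.** *Let $j\ge0$ and $\varphi\in\operatorname{Hom}^j_A(C,C)$. If $R(\partial\varphi)=0$, then $\varphi\in R\operatorname{Hom}_B^j(E,E)$.*

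*Proof.* By (1.2), the kernel of $R$ on $\operatorname{Hom}_B^{j+1}(\sigma E,E)$ is the image of $\operatorname{Hom}_B^{j+2}(E,E)=0$. Hence $\partial\varphi=0$, and we apply (1.2) again. ∎

Call a geodesic *plain* if it is a simple closed curve or a simple arc between two distinct punctures.

**Lemma 3.4.** *Let $U\ne0$ be a direct summand of $C$ lying on a plain geodesic at a single height. Suppose that, for some $j\ge0$,*
$$\operatorname{Hom}_A^1(\sigma C,U)=0,\qquad \operatorname{Hom}_A^j(U,C)\neq0,\qquad \operatorname{Hom}_A^{j+1}(\sigma U,C)=0 .$$
*Then either $j=0$ and $C=U$, or $j=1$ and $R\omega$ is non-zero and factors through the projection onto $U$. The dual statement holds with the inclusion of $U$.*

*Proof.* Let $g\colon C\to U$ be the projection. Let $0\ne f\in\operatorname{Hom}^j_A(U,C)$; if $j=0$, take the inclusion. The morphism $\partial(fg)$ factors through $LU$, so $R\partial(fg)$ factors through $RLU$.

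The geodesic is plain, so $\operatorname{Hom}^1_A(\sigma U,U)=0$ and hence $RLU\cong U\oplus\sigma U\langle1\rangle$. The component of $R\partial(fg)$ through $U$ vanishes by the first hypothesis. The component through $\sigma U\langle1\rangle$ vanishes by the third.

By Lemma 3.3, the non-zero morphism $fg$ is a multiple of the identity or of $R\omega$. The dual statement has the same proof. ∎

For $d\geq2$, call a puncture *critical* if two ends of special summands of $C$ at it have heights differing by $d$.

**Lemma 3.5.** *Suppose that $d\ge2$.*

1. *$\operatorname{Hom}^d_A(C,C)=0$.*
2. *At a crossing of summands of $C$, the heights differ by less than $d$. The same holds for two non-parallel ends at a puncture, unless both belong to tagged arcs. Any two ends of special summands at a puncture have heights differing by at most $d$.*
3. *Only corners between tagged arcs, and pairs of special summands on the same geodesic, contribute to $\operatorname{Hom}_A^d(C,\chi C)$. In particular, its dimension depends only on the tags which $\chi$ changes at critical punctures.*

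*Proof.* (1) If $\varphi$ has weight $d$, then $R\partial\varphi\in\operatorname{Hom}_A^{d+1}(\sigma C,C)=0$. Apply Lemma 3.3.

(2) The intersections in the first two statements contribute to $\operatorname{Hom}_A(C,C)$ in both directions, so (1) applies.

Two non-parallel ends contribute to $\operatorname{Hom}_A(C,\chi C)$ for a suitable $\chi$. So do two special summands on an arc with distinct endpoints, because changing tags permutes the four simple objects transitively. Finally, suppose two summands on a loop have heights differing by $\delta$. Their non-parallel ends then differ by $\delta+m$ and $\delta-m$ for some $m$, so $|\delta|\le d$.

(3) We must exclude indecomposable summands $U,U'$ such that $U$ and $\chi U'$ lie in the same tube of rank one and $h(U)-h(U')=d$. Their geodesic is plain, since a self-intersection would give height differences $d\pm m$, contrary to (2).

Serre duality gives $\operatorname{Hom}_B^1(LU,LU)\neq0$, so $\operatorname{Hom}_A^0(U,\sigma U)\neq0$ by (1.1). Thus $\sigma U$ lies in the tube of $U$, and $\operatorname{Hom}_A(U,C)$ and $\operatorname{Hom}_A(\sigma U,C)$ have the same weights. Moreover $\operatorname{Hom}^1_A(\sigma C,U)=0$, since otherwise $\operatorname{Hom}_A^{d+1}(\sigma C,\chi U')\neq0$.

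Apply Lemma 3.4 with $j$ maximal. As $C\ne U$, the morphism $R\omega$ is non-zero and factors through the projection onto $U$. Dually, it factors through the inclusion of $U'$. Hence $\operatorname{Hom}^1_A(U,U')\ne0$. But $\operatorname{Hom}_A(U,U')$ is concentrated in weight $d\geq2$. ∎

If there are no punctures, (3) already forces $d\le1$. The next section deals with the punctures.

## 4. Reduction of the width

Throughout this section, $E$ is spherical of width $d\ge2$. For $I\subseteq O$ put
$$n_E(I)=\dim\operatorname{Hom}_B^d(E,\sigma_IE).$$
Let $K(E)$ be the set of punctures $p$ such that $n_E(I\cup\{p\})\ne n_E(I)$ for some $I$. By (3.1) and Lemma 3.5, we have $n_E(\emptyset)=0$, while $n_E$ is not identically zero. So $K(E)$ is a non-empty set of critical punctures.

**Proposition 4.1.** *There is a product $\beta$ of twists along good arcs and their inverses such that either $d(\beta E)<d$, or $d(\beta E)=d$ and $|K(\beta E)|<|K(E)|$.*

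We will check this by the following criterion.

**Lemma 4.2.** *Let $P\subseteq O$ meet $K(E)$. Let $\beta$ be a product of twists and inverse twists along good arcs with ends in $P\cup Z$. Suppose that either $d(\beta E)<d$ or no point of $P$ is critical for $\beta E$. Then $\beta$ satisfies Proposition 4.1.*

*Proof.* Suppose that $d'=d(\beta E)\ge d$. For $q\notin P$, the involution $\sigma_q$ fixes all the twisting arcs, so it commutes with $\beta$. Lemma 3.5(3) gives
$$n_{\beta E}(I)=n_{\beta E}(I\setminus P)=\dim\operatorname{Hom}_B^{d'}(E,\sigma_{I\setminus P}E).$$
This function is not identically zero, so $d'=d$. It follows that $K(\beta E)\subseteq K(E)\setminus P$. ∎

### 4.1. Arcs between two punctures

Let $\gamma$ be a plain arc with endpoints $p,q$ and a fixed height function. By a *branch* of $C$ at $\gamma$ we mean a crossing of a summand $G$ with $\gamma$, or an end of $G$ at $p$ or $q$ which is not parallel to $\gamma$. Its *level* is $h(\gamma)-h(G)$. Summands lying on $\gamma$ have levels in the same way.

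Let $J(\gamma)$ be the set of levels of branches. It is the set of weights of $\operatorname{Hom}_B(LV,E)$, for $V$ in a general tube of rank one on $\gamma$. Since $LV$ is orthogonal to the objects given by the four taggings of $\gamma$, twists along these taggings do not change $J(\gamma)$.

**Lemma 4.3.** *After a product of twists and inverse twists along taggings of $\gamma$, the heights of any two ends of special summands at $p$, or at $q$, differ by at most $\max(1,\operatorname{span}J(\gamma))$.*

*Proof.* Write $J=J(\gamma)$, and let $\mathcal T_1,\mathcal T_2$ be the two special tubes on $\gamma$. If $S,\sigma S$ are the simple objects of $\mathcal T_i$, let $I_i$ be the set of weights of $\operatorname{Hom}_A(S\oplus\sigma S,C)$. It consists of $J$ and the levels of the summands in $\mathcal T_i$. Twists along the simples of one tube do not change the set belonging to the other. Choose $E$ in its orbit so that $\operatorname{span}I_1+\operatorname{span}I_2$ is minimal.

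*Claim.* Suppose that $t=\min I_i\notin J$. Let $U$ be the sum of the summands in $\mathcal T_i$ of level $t$, and put $j=\operatorname{span}I_i$. Then $\operatorname{Hom}_A^j(U,C)\neq0$. The dual statement holds for $\max I_i$.

Suppose not, so that $j\ge1$. First let $U$ be a sum of copies of one simple object $S$. Then $\operatorname{Hom}_B(LS,E)$ has weights in $[t,t+j-1]$. Hence $\operatorname{Hom}_B(LS,T_SE)$ has weights in $[t+1,t+j]$.

The space $\operatorname{Hom}_B(L\sigma S,T_SE)$ is computed by the cone of
$$\operatorname{Hom}_B(L\sigma S,LS)\otimes\operatorname{Hom}_B(LS,E)\to\operatorname{Hom}_B(L\sigma S,E).$$
The first factor has weights $0$ and $1$, so both sides have weights in $[t,t+j]$. In weight $t$ this map is the composition
$$\operatorname{Ext}^1(\sigma S,S)\otimes\operatorname{Hom}(S,U)\to\operatorname{Ext}^1(\sigma S,U),$$
which is an isomorphism. So $T_S$ lowers $\operatorname{span}I_i$, a contradiction.

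Otherwise both simples are composition factors of $U$. Then $U$ maps non-trivially to every branch, so $t+j\notin J$. The sum $U'$ of the summands in $\mathcal T_i$ of level $t+j$ satisfies $\operatorname{Hom}_A(U,U')=0$.

In a tube of rank two, there is a non-zero map between any two objects which both contain both simples. Indeed, the first has a quotient of length at most two which embeds into the second. Hence $U'$ is a sum of copies of one simple object $S'$. Since $t\notin J$, we have $\operatorname{Hom}^j_A(C,U')=0$. This is the dual of the first case, and $T_{\sigma S'}^{-1}$ lowers $\operatorname{span}I_i$. The claim follows.

Now let $t$ and $b$ be the minimum and maximum of $I_1\cup I_2$. We may assume $t<b$. If both lie in $J$, we are done.

If $t\notin J$, choose $i$ with $t\in I_i$. The claim and Lemma 3.4 show that $\operatorname{span}I_i=1$ and that $R\omega\ne0$ factors through the projection onto $U$. If $b\in J\subseteq I_i$, this gives $b-t=1$. The case $t\in J$, $b\notin J$ is dual.

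If neither lies in $J$, then $R\omega$ also factors through the inclusion of a summand of level $b$. As $R\omega$ has weight $1$, again $b-t=1$. ∎

If $\gamma$ has an endpoint in $K(E)$ and $\operatorname{span}J(\gamma)<d$, then Lemmas 4.2 and 4.3 prove Proposition 4.1. We may therefore assume:

$(\ast)$ *Every plain arc $\gamma$ with an endpoint in $K(E)$ has $\operatorname{span}J(\gamma)\ge d$.*

### 4.2. A level curve

We make a drawing of $C$ in the interior of the surface.

- A special summand is drawn as its composition factors, as nearby tagged arcs.
- A non-special summand on an arc is drawn as the closed path around a thin neighbourhood of that arc.
- A summand on a closed curve is drawn as a nearby closed path.

Copies of the same geodesic run side by side. By Lemma 3.5(2), heights differ by less than $d$ at every crossing of the drawing. At a critical puncture, call the highest ends *top ends* and the lowest ends *bottom ends*.

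**Lemma 4.4.** *The drawing can be chosen so that no corner from a top end to a bottom end is positive.*

*Proof.* For non-parallel ends this follows from Lemma 3.5(1). So let $\gamma$ carry special summands whose heights differ by $d$. By Lemma 3.5(2), $\gamma$ is simple.

We claim that the highest summands on $\gamma$ meet a non-parallel end of height $d$ less, and the lowest ones meet a non-parallel end of height $d$ more. If $\gamma$ is a loop, Lemma 3.5(2) shows that the heights at its two ends agree, and the other end of $\gamma$ serves.

If $\gamma$ has distinct endpoints $p,q$, then $n_E(I)\ne0$ for some $I\subseteq\{p,q\}$. So $p$ or $q$ lies in $K(E)$. By $(\ast)$ and Lemma 3.5(2), there are branches at both extreme heights, and they are ends at punctures. This proves the claim.

By Lemma 3.5(1) and (2), the highest summands on $\gamma$ are therefore tagged arcs with a common tag at one end. The same holds for the lowest summands. By Lemma 3.5(1), the highest summands lie in one special tube and the lowest in the other.

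So the highest summands all have one tagging, the lowest all have another, and the two taggings differ at exactly one end. Looking along $\gamma$ from the end where they agree, draw the highest copies to the left of the lowest. Then neither corner is positive. ∎

By Lemma 4.4, at each critical puncture we can choose an angular coordinate and a number $\theta\in(0,\pi)$ such that
$$\text{top tags lie in }(0,\theta),\qquad\text{bottom tags lie in }(\theta+\pi,2\pi). \tag{4.1}$$
Indeed, the top tags are followed, within a half circle, by the opposites of the bottom tags. We choose the directions $0$ and $\theta$ different from those of all drawn ends.

Consider real functions $s$ on the complement of $Z$ which jump by one across each cut, like height functions, and are otherwise continuous. There is such a function $s_0$ which equals $\frac12$ outside thin strips along the cuts and decreases from left to right within each strip. Orient integer level curves so that larger values lie on their left. Then the integer level curves of $s_0$ run from the boundary to the zeros.

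Choose $s$ as follows.

- Near the boundary and near $Z$, put $s=s_0$.
- Near each crossing and each non-critical puncture, let $s$ be a constant half-integer with $0<h-s<d$ on all drawn paths through that point.
- At a critical puncture with heights in $[r,r+d]$, put $s=r$. Nearby, let $s>r$ in the sector $(0,\theta)$ and $s<r$ in the sector $(\theta,\pi)$.
- Interpolate along the drawing so that $0<h-s<d$ away from the critical punctures. Then extend $s$ generically.

The integer level set of $s$ is an oriented embedded one-manifold. It passes through each critical puncture, arriving along the direction $\theta$ and leaving along the direction $0$. It avoids all other punctures.

Follow it forwards from a point $p_1\in K(E)$. It cannot run into the boundary, so it either ends at a zero or returns to $p_1$. Call the resulting curve $\Gamma$, and give it the height function $r=s|_\Gamma$. Let $P=\{p_1,\dots,p_k\}$ be the punctures on $\Gamma$, in order. Let $\Gamma_i$ be the segment starting at $p_i$.

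**Lemma 4.5.** *If $\Gamma$ bounds a closed disc $\Delta$, then $\Delta$ contains no zero and at least three punctures, counting those on $\Gamma$.*

*Proof.* There is no zero in $\Delta$, because the height function closes up along $\Gamma$. We may thus normalise heights on $\Delta$ so that $r$ is constant.

A drawn path which crosses $\Gamma$ has height strictly between $r$ and $r+d$. At $p_1$, an end of extreme height points into $\Delta$, so its arc $\gamma$ stays in $\Delta$.

Suppose that $\Delta$ contains at most two punctures. Then $\gamma$ is the plain arc joining them, and it is the only geodesic represented within $\Delta$. Every branch at $\gamma$ therefore crosses $\Gamma$ or ends on $\Gamma$ from outside. So the heights of the branches lie in $[r,r+d]$ and avoid the height of $\gamma$. Hence $\operatorname{span}J(\gamma)<d$, contrary to $(\ast)$. ∎

It follows that the $\Gamma_i$ represent pairwise distinct arcs. Let $u_i$ and $v_i$ be $\Gamma_i$ with initial tag $0$ and $\pi$ respectively. If $\Gamma_i$ ends at a puncture, give both of them the final tag $\theta$ of that puncture.

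By (4.1), the tag $0$ has no positive corner to a bottom end, and the tag $\pi$ has none to a top end. The tag $\theta$ has none to either. At crossings with $\Gamma$ we have $r<h<r+d$.

Apply Lemma 2.2 to the composition factors of the special summands. A non-special summand contributes only through linked lifts, which force a crossing with its drawn path. We obtain:
$$\operatorname{Hom}_B(Lu_i,E)\text{ has weights in }[-d,-1],\qquad \operatorname{Hom}_B(Lv_i,E)\text{ has weights in }[1-d,0]. \tag{4.2}$$

### 4.3. Twisting along the level curve

A *pair at $p$* consists of two tagged arcs $\alpha,\alpha'$ with the same geodesic and height function, whose tags differ at exactly one end. This end lies at $p$ and is called *distinguished*. The pair is *narrow for $F$* if the weights of $\operatorname{Hom}_B(L\alpha\oplus L\alpha',F)$ have span less than $d$.

**Lemma 4.6.** *Let $F$ be spherical of width $d'\ge d$. Suppose that each $p\in P$ has a narrow pair for $F$, and that these pairs lie on distinct arcs with ends in $P\cup Z$. Then no point of $P$ is critical for $F$.*

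*Proof.* Consider an end at $p$ of a special summand of $RF$. Suppose that it is not parallel to the distinguished end, or that it belongs to a tagged arc. By Proposition 2.1(2b) or (2d), its height relative to the distinguished end then occurs as a weight of $\operatorname{Hom}_A(\alpha\oplus\alpha',RF)$. So two such ends differ in height by less than $d$.

Now let two ends at $p$ differ by $d'$. If they are not parallel, they belong to tagged arcs by Lemma 3.5(2), which is a contradiction. So they are parallel to each other, and hence to the distinguished end.

Follow them to the other end of their arc. It lies at a point of $P$ and is not distinguished there. This is again a contradiction. ∎

From now on we omit $L$ from the notation. By (4.2), if an equivalence $\beta$ takes $(u_i,v_i)$ to $(\alpha\langle1\rangle,\alpha')$ for a pair $(\alpha,\alpha')$ at $p_i$, then this pair is narrow for $\beta E$. We construct such a $\beta$ in three cases. In each case the new arcs are the images of the $\Gamma_i$ under one homeomorphism, so they are distinct.

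**Case 1: $\Gamma$ ends at a zero $z$.** Apply $T_{u_k}$. By Lemma 2.3(1), it takes $(u_k,v_k)$ to $(u_k\langle1\rangle,v_k)$.

The corner from $u_k$ to $u_{k-1}$ and to $v_{k-1}$ at $p_k$ is positive. By Lemma 2.3(2), these two arcs become a pair at $p_{k-1}$ ending at $z$. Now twist along the image of $u_{k-1}$, and continue down to $u_1$.

At each later step, a pair which has already been treated can meet the twisting arc only at $z$. So it remains a narrow pair with the same distinguished end. The product of these $k$ twists is the required $\beta$.

Now suppose that $\Gamma$ is closed. Join $p_1$ to a zero $z$ by a simple arc $\lambda$ which is otherwise disjoint from $\Gamma$. We assume that $\lambda$ leaves on the left of $\Gamma$. If it leaves on the right, use the mirror image of the argument, with inverse twists and with the roles of $u_i$ and $v_i$ exchanged.

Give $\lambda$ the height $r$ at $p_1$ and a tag in $(0,\theta)$. Let $\mu$ be the good arc obtained by smoothing the corner from the initial end of $u_1$ to $\lambda$. There is a triangle
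$$u_1\to\lambda\xrightarrow{\,f\,}\mu, \tag{4.3}$$
in which $f$ is the angle at $z$.

**Case 2: $\Gamma$ is closed and $k\ge2$.** By Lemma 2.3 and (4.3), we have $T_\lambda\mu\cong u_1$ and $T_\mu u_1\cong\lambda$.

The twist $T_\lambda$ moves the final ends of $u_k$ and $v_k$ to $z$. It fixes $u_i$ and $v_i$ for $1<i<k$. Apply the procedure of Case 1 to the chain $u_1,\dots,u_{k-1},T_\lambda u_k$. Let $\beta_1$ be the product of all its steps but the last, and put
$$\beta=T_{\beta_1u_1}\,\beta_1\,T_\lambda\cong\beta_1\,T_\lambda T_\mu .$$
The first expression gives narrow pairs at $p_2,\dots,p_k$, exactly as in Case 1.

For $p_1$ we use the second expression. As $\sigma_{p_1}$ fixes $\mu$ and exchanges $u_1$ and $v_1$, the functor $T_\lambda T_\mu$ takes $(u_1,v_1)$ to $(\lambda\langle1\rangle,\sigma_{p_1}\lambda)$. The twists in $\beta_1$ meet this pair only at $z$. So they carry it to a narrow pair at $p_1$.

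**Case 3: $\Gamma$ is closed and $k=1$.** Write $p,u,v$ for $p_1,u_1,v_1$. By Lemma 4.5, the arcs $\lambda$ and $\mu$ are distinct, and the loops and closed paths below represent arcs and closed curves.

The corner from $\lambda$ to $\mu$ is positive. So $\mu'=T_\lambda\mu$ is a good arc, and its corner to $\lambda$ is positive. Put
$$\beta=T_\lambda T_\mu\cong T_{\mu'}T_\lambda ,$$
and let $\tau$ be the corresponding product of half twists. Then $\beta\mu=\mu'\langle1\rangle$, and $\lambda'=\beta\lambda$ is a good arc with positive corner to $\mu'$. Let $\psi'$ and $\theta'$ be the tags of $\lambda'$ and $\mu'$.

Both corners from $\lambda$ to $v$ are positive. Applying Lemma 2.3 twice shows that $v'=\beta v$ is a tagging of $\tau\Gamma$ in which both ends have positive corners to $\mu'$. The ends of $\tau\Gamma$ lie on either side of the sector from $\lambda'$ to $\mu'$, and can be taken close to it. So, up to small angles, $v'$ has tags $\psi'$ and $\theta'-\pi$.

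Next we determine $\beta u$. Both non-parallel corners from $u$ to $v$ are positive, none from $u$ to $\sigma v$ is, and $u$ and $v$ lie in different tubes. Hence $\operatorname{Hom}_B(u,v)$ is two-dimensional and has weight $0$.

By (4.3), $\beta u$ is the cone of $\beta f$. This morphism is a linear combination of the angle at $z$ and the corner at $p$ from $\lambda'$ to $\mu'$. If the corner occurred, its cone would be a loop at $z$ or a closed curve, disjoint from $\tau\Gamma$. This would contradict $\operatorname{Hom}_B(\beta u,\beta v)\neq0$. So $u'=\beta u$ is $\tau\Gamma$ with tags $\psi'$ and $\theta'$, and it differs from $v'$ in exactly one tag.

Finally we compare heights. The tags of $(v',u')$ are arranged like those of $(u,v)$. So $\operatorname{Hom}_B(v',u')$ has two generators, and the mean of their weights is $h(v')-h(u')$. By Serre duality, $\operatorname{Hom}_B(v,u)$ has weight $1$. Thus $u'$ is one lower than $v'$, and $(u'\langle-1\rangle,v')$ is a narrow pair for $\beta E$.

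In all three cases, $\beta$ is a product of twists along good arcs with ends in $P\cup Z$, or of their inverses. Lemmas 4.6 and 4.2 complete the proof of Proposition 4.1. ∎

## 5. The proofs of Theorem A and Theorem B

**Theorem 5.1.** *Every spherical object of $\mathcal D(\mathbf S)$ is reachable.*

*Proof.* Lift the object to $E\in\mathcal B$. As long as the width is at least two, Proposition 4.1 lowers $(d(E),|K(E)|)$ lexicographically. So there is a product $\beta$ of twists along good arcs and their inverses with $d(\beta E)\le1$.

By Proposition 3.2, $\beta E\cong L\alpha$ for a good arc $\alpha$. By Proposition 2.4, $L\alpha$ is reachable and $\beta\in\operatorname{ST}(\mathbf S)$. Hence $E$ is reachable. ∎

**Theorem 5.2.** *The auto-equivalences of $\mathcal D(\mathbf S)$ act transitively on spherical objects. The group generated by $\operatorname{ST}(\mathbf S)$ and the shift already does so, unless $\mathbf S$ is the once-punctured digon or the unpunctured annulus with two marked points.*

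*Proof.* By Theorem 5.1, it suffices to compare the simple modules. If exactly one arrow joins $i$ and $j$, then $T_{S_i}T_{S_j}S_i$ is a shift of $S_j$ [ST].

Two different edges or legs at a common zero give vertices joined by exactly one arrow, unless they are edges with the same endpoints. In that case, any further edge or leg at either endpoint is joined to both by single arrows. So the quiver is connected through single arrows, unless $\mathbb G$ is a single leg or consists of two parallel edges.

These are the two exceptional surfaces. In the first case, $\sigma_p$ exchanges the two simples. In the second case, the quiver is the Kronecker quiver, and the mutation equivalence [KY] takes one simple to a shift of the other. ∎

## Appendix A. Weights on spherical objects

The following argument is standard; compare [Se].

**Lemma A.1.** *Every spherical object of $\operatorname{per}B$ comes from a weight-graded twisted complex.*

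*Proof.* The algebra $B$ is non-negatively graded and semisimple in degree zero. So the object is represented by a minimal twisted complex $(M,\delta)$ [Sc].

The group $G$ of degree zero automorphisms of $M$ acts on the scheme of differentials on $M$. Since the object has no self-extensions of degree one, the orbit of $\delta$ is open. The weights of $B$ define an action of $\mathbb G_m$ which normalises $G$. As $\mathbb G_m$ is connected, it preserves this orbit.

So the stabiliser of $\delta$ in $G\rtimes\mathbb G_m$ surjects onto $\mathbb G_m$. The kernel is the unit group of a finite-dimensional algebra, and is therefore connected. Passing to a maximal torus gives a section of this surjection.

The section is a weight grading on $M$ for which $\delta$ is homogeneous. The coefficients of $\delta$ are homogeneous and generate a nilpotent algebra. They therefore admit a homogeneous flag, which makes $(M,\delta)$ a weight-graded twisted complex. ∎
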